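# The longest-gap law and Babai's problem on symmetric intersecting families

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the 1970s Babai asked for the maximum size $s(n,k)$ of an intersecting family of $k$-subsets of $[n]$ with a transitive automorphism group. We prove that
$$\log\frac{\binom nk}{s(n,k)}=(1+o(1))\,\frac nk\,\log\frac nk\,\log\frac{k^2}{n\log n}$$
whenever $k=o(n)$ and $k/\sqrt{n\log n}\to\infty$. We also determine the left side up to an absolute constant factor for every $k\le n/2$. This closes the gap left open by Ellis, Kalai and Narayanan. Their conjectured extremal family is optimal on the logarithmic scale for $k=o(n)$, but we show that it is not exactly optimal anywhere in the conjectured range. We also obtain a tight bound for regular intersecting families. The constructions rest on the double-exponential law for the longest gap in a random string, and the upper bounds on a coupling and entropy estimates.

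## 1. Introduction

A family $\mathcal F$ of subsets of $[n]$ is *intersecting* if $A\cap B\ne\emptyset$ for all $A,B\in\mathcal F$. It is *symmetric* if it is invariant under a transitive group of permutations of $[n]$. It is *regular* if all points lie in equally many members. Babai's problem (see [5]) is to determine the largest size $s(n,k)$ of a symmetric intersecting family of $k$-sets, for $k\le n/2$.

Logarithms are natural, and $c,C$ denote positive absolute constants. We write
$$\Delta(n,k)=\log\frac{\binom nk}{s(n,k)},\qquad p=\frac kn,\qquad \ell=\log\frac nk,\qquad R=\frac{k^2}{n\log n}.$$
The product measure that includes each point with probability $q$ is $\mu_q$, or $\mu_q^V$ if the ground set is $V$.

### Previous results

The Erdős–Ko–Rado theorem [6] gives $\Delta\ge\ell$. It is known that $s(n,k)=0$ for $1<k\le\sqrt n$ and that $s(n,k)>0$ for $k\ge2\sqrt n$ (see [5]). Ellis, Kalai and Narayanan [5, Theorem 1.3] proved that
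$$\Delta(n,k)\ge c\,\frac{n-2k}{n}\log n-\log2. \tag{1}$$

In a subset of $\mathbb Z_n$, call an interval of elements a *run* and an interval of non-elements a *gap*. Let $\mathcal F(n,k)$ be the family of $k$-sets whose longest run is longer than their longest gap. It is symmetric and intersecting. Using it, they showed [5, Lemma 3.1] that
$$\Delta(n,k)\le\Big(\Big(1+\frac C{\log n}\Big)\frac{\log p}{\log(1-p)}-1\Big)\log n\qquad(\sqrt n\log n\le k\le n/2). \tag{2}$$
These bounds give the order of $\Delta$ when $k/n$ is bounded away from zero. The authors asked for an improvement when $k=o(n)$. They also conjectured that $s(n,k)=|\mathcal F(n,k)|$ for $(1+\varepsilon)\sqrt n\log n\le k\le n/2$ and $n$ large.

For small $k/n$, the best bounds came from regular families. Kupavskii and Zakharov [12] proved that a regular intersecting family of $k$-sets has size at most $e^{-cn/k}\binom nk$ when $k\le cn/\log n$. Keller, Lifshitz and Marcus [11] proved that regular intersecting families satisfy $\mu_p(\mathcal F)\le Ce^{-c/p}$ for $n^{-1/2}\le p\le1/2$. They noted that this is tight up to a factor $O(\log(1/p)\log n)$ in the exponent.

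An earlier version of [5], quoted in [9], stated the bound $\Delta\ge c(n-2k)\log n/(k\ell)$ in place of (1). Our results exceed that bound too, by an unbounded factor, whenever $k=o(n)$.

### New results

**Theorem 1.** If $k/n\to0$ and $k^2/(n\log n)\to\infty$, then
$$\Delta(n,k)=(1+o(1))\,\frac nk\,\log\frac nk\,\log\frac{k^2}{n\log n}.$$
The same formula holds for $\log\big(\binom nk/|\mathcal F(n,k)|\big)$.

For example, if $k\sim n^\alpha$ with $1/2<\alpha<1$, then $\Delta\sim(1-\alpha)(2\alpha-1)\,n^{1-\alpha}\log^2n$. The best previous lower bound had order $n^{1-\alpha}$.

**Theorem 2.** For all $k\le n/2$ with $s(n,k)>0$,
$$\Delta(n,k)=\Theta\Big(1+\frac{n-2k}{k}\,\log\frac nk\,\log\Big(2+\frac{k^2}{n\log n}\Big)\Big),$$
with absolute implied constants.

**Theorem 3.** The conjecture of Ellis, Kalai and Narayanan is false throughout its range: $s(n,k)>|\mathcal F(n,k)|$ whenever $4\sqrt n\le k\le n/2$. If $k=o(n/\log n)$ and $k^2/(n\log n)\to\infty$, then in fact
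$$s(n,k)\ge (n/k)^{(\log2-o(1))\,n/k}\,|\mathcal F(n,k)|.$$

**Theorem 4.** For all $k\le n/2$, every regular intersecting family of $k$-subsets of $[n]$ has size at most $(k/n)^{cn/k}\binom nk$.

Theorem 4 gains a factor $\log(n/k)$ in the exponent over [11, 12]. A construction of Ihringer and Kupavskii [9] shows that it is tight up to the value of $c$.

### Method

Bower, Insoft, Li, Miller and Tosteson [3] studied the longest gap in generalized Zeckendorf decompositions. A gap resets the digit process, so forbidding gaps of length $r$ only slightly perturbs the dominant pole of a renewal generating function. The result is a double-exponential law: there is no such gap with probability about $\exp(-Kn\lambda^{-r})$, for constants $K$ and $\lambda$ depending on the recurrence. As they note, the case of coin tossing is classical.

The renewal argument, in the coin-tossing case, counts our constructions. For the upper bound on $s(n,k)$, we show that a typical member of any large family has a small "heavy" part that plays the role of a run. Every member must then meet many heavy parts, and symmetry spreads these evenly over $[n]$. An entropy bound for gaps of arbitrary shape, similar in form to the double-exponential law, shows that this is too unlikely.

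Extracting a small core and fitting the rest into a random half of the ground set is an idea from the sunflower and spread methods [1, 12]. Those methods lose a factor $\log k$. We avoid the loss with a coordinate-by-coordinate coupling, in the spirit of Marton [13], and a hypercontractive inequality for it, proved by Bonami's tensorization argument [2].

### Entropy conventions

We write $D(\cdot\|\cdot)$ for relative entropy and $d(b,a)$ for the relative entropy of Bernoulli$(b)$ with respect to Bernoulli$(a)$. We use the chain rule, convexity, and the standard facts
$$d(b,a)\ge b\log\frac b{ea},\qquad \partial_b^2\,d(b,a)=\frac1{b(1-b)},\qquad P(E)\log\frac1{P'(E)}\le D(P\|P')+\log2. \tag{3}$$
Sets are identified with their indicator vectors.

## 2. Two forms of the gap law

**Lemma 5 (intervals).** Let $r\ge1$ and $0<\beta<\rho<1$ satisfy $\beta(1-\beta)^r\ge\rho(1-\rho)^r$. Let $u_j$ be the probability that $j$ independent Bernoulli$(\rho)$ bits contain no $r$ consecutive zeros. Then
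$$u_j\ge(1-\beta/\rho)(1-\beta)^j.$$

*Proof.* Let $v_j$ be the probability that the word $10^r$ does not occur. Then $v_j=1$ for $0\le j\le r$. Two occurrences of this word cannot overlap, so
$$v_j=v_{j-1}-\rho(1-\rho)^rv_{j-r-1}\qquad(j>r).$$
It follows by induction that $v_j\ge(1-\beta)v_{j-1}$: the inductive hypothesis gives $v_{j-r-1}\le(1-\beta)^{-r}v_{j-1}$.

Conditioning on the first bit gives $v_{j+1}=\rho u_j+(1-\rho)v_j$. Hence $\rho u_j\ge(\rho-\beta)v_j\ge(\rho-\beta)(1-\beta)^j$. ∎

Say that a set $T$ *blocks* a family $\mathcal A$ if it meets every member of $\mathcal A$.

**Lemma 6 (arbitrary shapes).** Let $\mathcal A\subseteq2^V$ satisfy $\mu_q^V(\mathcal A)\ge e^{-\Lambda}$. Let $T$ be a random subset of $V$ with $|T|\le\tau$ always, and with $\mathbb P(i\in T)\le\eta$ for all $i$. Then
$$\mathbb P(T\text{ blocks }\mathcal A)\le\eta\Lambda(1-q)^{-\tau}.$$

*Proof.* We use the relative-entropy form of Shearer's argument [4, 8]. Order $V$, let $Y$ have law $\mu_q^V(\cdot\mid\mathcal A)$, and put
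$$e_i=\mathbb E\,d\big(\mathbb P(Y_i=1\mid Y_{<i}),q\big).$$
The chain rule gives $\sum_ie_i\le\Lambda$.

For a fixed set $T$, let $D_T$ be the relative entropy of the law of $Y\cap T$ with respect to $\mu_q^T$. The chain rule and convexity give $0\le D_T\le\sum_{i\in T}e_i$. So $\mathbb E D_T\le\eta\Lambda$.

If $T$ blocks $\mathcal A$, then $Y\cap T$ is never empty, and therefore
$$D_T\ge-\log\big(1-(1-q)^{|T|}\big)\ge(1-q)^\tau.$$
Now apply Markov's inequality. ∎

When $T$ is a random cyclic interval of length $r$, Lemma 6 says that the sets with no gap of length $r$ have measure at most $\exp(-\frac nr(1-q)^r)$.

## 3. Fitting a random set into a random half

In Sections 3 and 4 we fix $n\ge2$ and reals $p\ge1/n$ and $m\ge2$. We put
$$\delta=e^{-3m},\qquad\kappa=\log(\delta/p)-4,$$
and assume $\kappa>0$. Let $\nu$ be a probability measure supported on a family $\mathcal F\subseteq2^{[n]}$, with $\nu\le e^L\mu_p$ pointwise. Put
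$$t=\Big\lceil\frac{L+25}\kappa\Big\rceil,\qquad\tau=\frac t2+2\sqrt t,\qquad\Lambda=102\,t\log n.$$

For $x\in\{0,1\}^n$, let $a_i(x)$ be the $\nu$-probability that coordinate $i$ is $1$, given that the earlier coordinates are $x_1,\dots,x_{i-1}$. Set $a_i(x)=0$ if this history has probability zero. Call step $i$ *heavy* if $a_i>\delta$, and *light* otherwise.

**The coupling.** Let $W$ be a uniformly random subset of $[n]$. Given $W$, generate $X_1,\dots,X_n$ in order. Writing $a_i=a_i(X)$, set $X_i=1$ with probability
$$\begin{cases}a_i&\text{if step $i$ is heavy},\\ 2a_iW_i&\text{if step $i$ is light}.\end{cases}$$
Since $W_i$ is independent of $X_{<i}$, the set $X$ has law $\nu$. Let $H$ be the set of heavy steps $i$ with $X_i=1$. Then $H$ is a function of $X$, and
$$X\subseteq W\cup H,\qquad\qquad\sum_i\mathbb E\,d(a_i,p)=D(\nu\|\mu_p)\le L. \tag{4}$$

We first show that $H$ is small.

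**Lemma 7.** We have $\mathbb P(|H|>t)\le0.02$ and $\mathbb P(|H|\le t,\ |H\setminus W|>\tau)\le0.02$.

*Proof.* Let $N$ be the number of heavy steps. At a heavy step,
$$\mathbb E[e^{-X_i}\mid X_{<i}]=1-(1-e^{-1})a_i\le e^{-\delta/2}.$$
Hence $\mathbb E\exp(\delta N/2-|H|)\le1$.

Let $\lambda$ be the probability measure on $\{0,1\}^n$ whose successive conditional probabilities of a $1$ are $\delta$ at heavy steps and $p$ at light steps. Then
$$\frac{\lambda(X)}{\mu_p(X)}\ge(\delta/p)^{|H|}e^{-2\delta N},\qquad\mathbb E\,\frac{\lambda(X)}{\mu_p(X)}\le e^L.$$
By Markov's inequality, with probability at least $1-2e^{-5}>0.98$ we have both
$$\delta N/2-|H|\le5\quad\text{and}\quad|H|\log(\delta/p)-2\delta N\le L+5.$$
Adding four times the first inequality to the second gives $\kappa|H|\le L+25$.

Heavy steps do not look at $W$. So, conditionally on $X$, the bits $W_i$ with $i\in H$ are independent and uniform. Hoeffding's inequality bounds the second probability by $e^{-8}$. ∎

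Next we show that $W$ reveals little about any rare event concerning $X$.

**Lemma 8.** For every $f:\{0,1\}^n\to[0,\infty)$,
$$\big\|\mathbb E[f(X)\mid W]\big\|_m\le\|f(X)\|_{m/(m-1)}.$$
In particular, if $0\le f\le1$, the left side is at most $(\mathbb Ef(X))^{1-1/m}$.

*Proof.* Put $m'=m/(m-1)$.

*One coordinate.* Let $a=\mathbb P(X=1)$. If $a>\delta$ or $a=0$, then $X$ is independent of $W$ and the claim is trivial. Otherwise normalize so that $\mathbb Ef(X)=1$, and put
$$b=af(1)\in[0,1],\qquad u=\frac{b-a}{1-a}.$$
Then $\mathbb E[f(X)\mid W]$ takes the values $f(0)=1-u$ and $1+u$, each with probability $1/2$. Thus
$$m\log\big\|\mathbb E[f(X)\mid W]\big\|_m\le\log\cosh(mu)\le\min\{m|u|,\ m^2u^2/2\}.$$
Jensen's inequality, applied to the measure with density $f$, gives
$$m\log\|f(X)\|_{m'}\ge\mathbb E[f(X)\log f(X)]=d(b,a).$$
It remains to show that $d(b,a)$ is at least the minimum above.

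If $b\ge e^{m+1}a$, then $0\le u\le b$, and (3) gives $d(b,a)\ge mb\ge mu$. If $b<e^{m+1}a$, then Taylor's theorem and (3) give
$$d(b,a)\ge\frac{(1-a)^2u^2}{2e^{m+1}a}\ge\frac{m^2u^2}2,$$
because $m^2e^{m+1}a\le m^2e^{1-2m}\le4e^{-3}<(1-a)^2$.

*Induction.* We prove the inequality for all probability measures $\nu$, by induction on $n$. Let $g(z)$ be the $L^{m'}$ norm of $f(X)$ conditional on $X_1=z$. Given $W_1$ and $X_1=z$, the remaining coordinates follow the same coupling for the conditioned measure. The triangle inequality and the inductive hypothesis therefore give, for each $w_1$,
$$\big\|\mathbb E[f(X)\mid W_1=w_1,W_2,\dots,W_n]\big\|_m\le\mathbb E[g(X_1)\mid W_1=w_1].$$
Take the $L^m$ norm in $w_1$. By the one-coordinate case, the result is at most $\|g(X_1)\|_{m'}=\|f(X)\|_{m'}$. ∎

Finally we show that, once $W$ and $H$ are known, there are many choices for $X\cap W$. For $w,S\subseteq[n]$, define
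$$\mathcal A(w,S)=\{A\cap w:\ A\in\mathcal F,\ A\subseteq w\cup S\}.$$
Call the pair $(w,S)$ *rich* if $\mu_{2p}^w(\mathcal A(w,S))\ge e^{-\Lambda}$.

**Lemma 9.** We have $\mathbb P\big(|H|\le t\text{ and }(W,H)\text{ is not rich}\big)\le0.02$.

*Proof.* Let $P$ be the law of $(W,X)$. Define $P'$ by the same procedure, except that $X_i$ is a fresh Bernoulli$(2p)$ bit whenever $i\in W$. Under $P'$, and given $W$, the set $X\cap W$ has law $\mu_{2p}^W$. By the chain rule,
$$D(P\|P')=\frac12\sum_i\mathbb E\,d(a_i^*,2p),$$
where $a_i^*=a_i$ at heavy steps and $a_i^*=2a_i$ at light steps.

At a heavy step $a_i>2p$, so $d(a_i,2p)\le d(a_i,p)$. For light steps we use $d(2a,2p)\le4d(a,p)$, valid for $a,p\le1/4$. Indeed, both sides and their first derivatives in $a$ vanish at $a=p$, and the second derivatives satisfy $\frac2{a(1-2a)}\le\frac4{a(1-a)}$. So (4) gives $D(P\|P')\le2L$.

Let $E$ be the event that $X\cap W\in\mathcal A(W,S)$ for some $S$ such that $|S|\le t$ and $(W,S)$ is not rich. By (4), $E$ contains the event in the lemma. A union bound gives
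$$P'(E)\le(n+1)^te^{-\Lambda}\le e^{-100t\log n}.$$
Since $L+25\le t\kappa\le t\log n$, the last inequality in (3) gives
$$P(E)\le\frac{2L+\log2}{100\,t\log n}\le0.02.\qquad∎$$

## 4. The main inequality

**Proposition 10.** Let $\mathcal F\subseteq2^{[n]}$ be symmetric and intersecting, with $\mu_p(\mathcal F)\ge e^{-L}$. With the parameters of Section 3, put $\eta=(50n)^{1/(m-1)}\,t/n$. Then
$$255\,\eta\,t\log n\cdot(1-2p)^{-\tau}\ge1. \tag{5}$$
If every member of $\mathcal F$ has at most $k$ elements, then also
$$\eta k\ge0.4. \tag{6}$$

*Proof.* Apply Section 3 to $\nu=\mu_p(\cdot\mid\mathcal F)$.

*Step 1: spreading the heavy part.* Let $\sigma$ be a uniformly random automorphism of $\mathcal F$, independent of $(W,X)$. Put $(U,S)=(\sigma W,\sigma H)$. Then $U$ is uniform and independent of $\sigma$. Define
$$g_j(w)=\mathbb P(j\in H,\ |H|\le t\mid W=w),\qquad\pi_i(u)=\mathbb P(i\in S,\ |S|\le t\mid U=u).$$
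Then $\pi_i(u)=\mathbb E_\sigma\,g_{\sigma^{-1}(i)}(\sigma^{-1}u)$ and $\sum_j\mathbb Eg_j(W)\le t$.

By transitivity, $\sigma^{-1}(i)$ is uniform on $[n]$. The triangle inequality, Lemma 8 and concavity give
$$\|\pi_i(U)\|_m\le\frac1n\sum_j\big(\mathbb Eg_j(W)\big)^{1-1/m}\le(t/n)^{1-1/m}.$$
Consequently
$$\mathbb P\big(|S|\le t,\ \pi_i(U)>\eta\text{ for some }i\in S\big)\le\sum_i\mathbb E\big[\pi_i(U)\mathbf 1_{\pi_i(U)>\eta}\big]\le n\Big(\frac t{\eta n}\Big)^{m-1}=0.02.$$

Call $(U,S)$ *good* if all of the following hold:

- $|S|\le t$ and $|S\setminus U|\le\tau$;
- $(U,S)$ is rich;
- $\pi_i(U)\le\eta$ for every $i\in S$.

The conditions in the first two items are invariant under automorphisms of $\mathcal F$. So Lemmas 7 and 9 show that $(U,S)$ is good with probability at least $0.92$. By the definition of goodness,
$$\mathbb P\big(i\in S,\ (U,S)\text{ is good}\mid U=u\big)\le\eta\qquad\text{for all }i\text{ and }u. \tag{7}$$

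*Step 2: using both halves.* Let $K_u$ be the conditional law of $S$ given $U=u$. Choose $U$ uniformly, and then choose $S\sim K_U$ and $S'\sim K_{U^c}$ independently. With probability at least $0.84$, both $(U,S)$ and $(U^c,S')$ are good.

We claim that either $S'\cap U$ blocks $\mathcal A(U,S)$, or $S\cap U^c$ blocks $\mathcal A(U^c,S')$. Otherwise there are $A,B\in\mathcal F$ with
$$A\subseteq U\cup S,\quad A\cap U\cap S'=\emptyset,\qquad B\subseteq U^c\cup S',\quad B\cap U^c\cap S=\emptyset.$$
Since $B\cap U\subseteq S'$, the sets $A$ and $B$ do not meet in $U$. Since $A\cap U^c\subseteq S$, they do not meet in $U^c$. This contradicts the intersecting property.

The triples $(U,S,S')$ and $(U^c,S',S)$ have the same law. So with probability at least $0.4$, both pairs are good and $S'\cap U$ blocks $\mathcal A(U,S)$.

*Step 3: the gap law.* Condition on a good pair $(U,S)$. Let $T=S'\cap U$ if $(U^c,S')$ is good, and let $T=\emptyset$ otherwise. Then $|T|\le\tau$. By (7), each point lies in $T$ with conditional probability at most $\eta$.

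Since $(U,S)$ is rich, Lemma 6 shows that $T$ blocks $\mathcal A(U,S)$ with conditional probability at most $\eta\Lambda(1-2p)^{-\tau}$. By Step 2 this quantity is at least $0.4$, which is (5).

For (6), fix one member of $\mathcal A(U,S)$. It has at most $k$ elements, so $T$ meets it with conditional probability at most $\eta k$. ∎

## 5. Constructions

From now on $p=k/n$. For $r\le k$, let $\mathcal G_r$ be the family of $k$-subsets of $\mathbb Z_n$ that contain an interval of length $r$ such that the next $\lfloor n/2\rfloor$ positions contain no gap of length $r$.

This family is invariant under rotation. It is also intersecting. Take two members whose intervals start at $a$ and $b$. After exchanging them if necessary, $b-a\in\{0,\dots,\lfloor n/2\rfloor\}$ modulo $n$. The second interval then either overlaps the first or lies in the $\lfloor n/2\rfloor$ positions after it. In both cases it meets the first set.

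**Proposition 11.** Suppose $p\to0$ and $R\to\infty$, and put $Q=k^2/(n\ell)$. Then:

(a) $\displaystyle|\mathcal F(n,k)|\ge\binom nk\exp\Big(-\frac\ell p\big(\log Q+1+o(1)\big)\Big)$.

(b) $\displaystyle s(n,k)\ge\binom nk\exp\Big(-\frac\ell p\big(\log(Q/2)+1+o(1)\big)\Big)$.

(c) If also $p\log n\to0$, then (a) holds with equality.

*Proof.* Note that $Q\ge R\to\infty$ and $k=Q\ell/p$.

*(a) and (b).* For (a), put $\theta=1$. For (b), put $\theta=1/2$. Let
$$r=\Big\lceil\frac{\log(\theta Q)}p\Big\rceil,\qquad\gamma=Q^{-1/3},$$
so that $r/k=o(\gamma)$. Put $M=n-r$ in case (a) and $M=\lfloor n/2\rfloor$ in case (b).

We count the $k$-sets that contain $\{1,\dots,r\}$ and have no gap of length $r$ in the next $M$ positions. They belong to $\mathcal F(n,k)$ in case (a) and to $\mathcal G_r$ in case (b). Their number is $\binom{n-r}{k-r}P_0$, where $P_0$ is the probability that a uniform $(k-r)$-subset of the other $n-r$ positions satisfies the gap condition. Since $r^2/k=o(\ell/p)$,
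$$\binom{n-r}{k-r}\Big/\binom nk\ge p^r(1-r/k)^r=\exp\Big(-\frac\ell p\big(\log(\theta Q)+o(1)\big)\Big). \tag{8}$$

To bound $P_0$, put
$$\rho=(1-\gamma)\frac{k-r}{n-r},\qquad\beta=(1+\gamma)\,p\,(\theta Q)^{-(1-2\gamma)}=(1+o(1))\frac p{\theta Q}.$$
For large $n$ we have $(1-2\gamma)p\le\rho\le p$, so $\rho(1-\rho)^r\le\beta/(1+\gamma)$. Also $\beta r=o(\gamma)$ and $\beta=o(\rho)$. Lemma 5 therefore applies. As $M\le\theta n$, it gives
$$u_M\ge\exp\big(-(1+o(1))\ell/p\big).$$

The gap condition is increasing, so its probability for a uniform $j$-subset is nondecreasing in $j$. Together with Chernoff's bound, this gives
$$P_0\ge u_M-\mathbb P\big(\mathrm{Bin}(n-r,\rho)>k-r\big)\ge u_M-e^{-\gamma^2(k-r)/2}.$$
Since $\gamma^2k=Q^{1/3}\ell/p$, the last term is negligible. Combining this with (8) proves (a) and (b).

*(c).* Classify the members of $\mathcal F(n,k)$ by the length $r$ and the position of a longest run. This gives
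$$|\mathcal F(n,k)|\le n\binom nk\sum_{r=1}^kp^rP_r,$$
where $P_r$ is the probability that all parts of a uniform weak composition $(g_0,\dots,g_{k-r})$ of $n-k$ are less than $r$. Each term with $pr\ge2\log Q$ is at most $\exp(-2\frac\ell p\log Q)$.

For the other terms, uniformly in $r$, we have $r=o(k)$ and $p^2r=o(1)$. Hence
$$\mathbb P(g_j\ge r)=\binom{n-2r}{k-r}\Big/\binom{n-r}{k-r}\ge\Big(1-\frac{k-r}{n-2r}\Big)^r\ge(1-p)^r=(1-o(1))e^{-pr}.$$

Conditioning on $g_j\ge r$ and subtracting $r$ from $g_j$ gives a uniform weak composition of a smaller total. Such compositions can be coupled monotonically in the total: add one to part $i$ with probability proportional to $g_i+1$. So conditioning on $g_j\ge r$ can only increase the probability that $g_0,\dots,g_{j-1}$ are all less than $r$. It follows that
$$P_r\le\prod_j\mathbb P(g_j<r)\le\exp\big(-(1-o(1))ke^{-pr}\big).$$
Put $y=pr$. Since $y+ze^{-y}\ge\log z+1$ for all $z>0$,
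$$p^rP_r\le\exp\Big(-\frac\ell p\big(y+(1-o(1))Qe^{-y}\big)\Big)\le\exp\Big(-\frac\ell p\big(\log Q+1-o(1)\big)\Big).$$
Finally, $nk=e^{o(\ell/p)}$ because $p\log n\to0$. ∎

## 6. Proofs of Theorems 1–3

Let $\mathcal F$ be a family attaining $s(n,k)>0$. Since $k$ is a mode of $\mathrm{Bin}(n,p)$, we have $\mu_p(\mathcal F)\ge e^{-L}$ with
$$L=\Delta(n,k)+\log(n+1).$$

**Proof of Theorem 1.** From $\log R=\log n-2\ell-\log\log n$ we get
$$\log n\le2\log R+4\ell. \tag{9}$$
So $1\le Q/R\le4+2\log R$ for large $n$, and hence $\log Q\sim\log R$. Proposition 11(a) now gives
$$\Delta(n,k)\le\log\Big(\binom nk\Big/|\mathcal F(n,k)|\Big)\le(1+o(1))\frac\ell p\log R.$$

For the lower bound, fix $\varepsilon\in(0,1/10)$ and apply Proposition 10 with $m=\varepsilon\ell$. For large $n$ we have $m\ge2$ and $\kappa=(1-3\varepsilon)\ell-4>0$. By (9),
$$\frac{\log(50n)}{m-1}=o(\log R).$$
Put $y=pt$. Then $t^2\log n/n=y^2/R$ and $2p\tau=y+4\sqrt{py}$. Taking logarithms in (5) gives
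$$2\log y+(1+o(1))\big(y+4\sqrt{py}\big)\ge(1-o(1))\log R.$$
Therefore $y\ge(1-o(1))\log R$, and
$$L\ge\kappa(t-1)-25\ge(1-3\varepsilon-o(1))\frac\ell p\log R.$$
By (9), $\log(n+1)=o(\frac\ell p\log R)$. Since $\varepsilon$ was arbitrary, the theorem follows. ∎

**Proof of Theorem 2.** For each admissible pair $(n,k)$, both sides are positive and finite. So it suffices to bound their ratio along sequences with $n\to\infty$. After passing to a subsequence, we are in one of three cases.

*Case 1: $p$ is bounded away from zero.* The claim is that $\Delta=\Theta(1+(1-2p)\log n)$. The lower bound follows from (1) and $\Delta\ge\log2$. The upper bound follows from (2), since $\log p/\log(1-p)=1+O(1-2p)$ here.

*Case 2: $p\to0$ and $R\to\infty$.* This is Theorem 1.

*Case 3: $R$ is bounded.* Now $\ell\ge(\frac12-o(1))\log n$ and $k=O(\ell/p)$. The claim is that $\Delta=\Theta(\ell/p)$.

For the lower bound, take $m=\ell/10$ in Proposition 10. Then $\eta=O(t/n)$, so (6) gives $t=\Omega(1/p)$. As $\kappa=0.7\ell-4$, we get $L=\Omega(\ell/p)$. Hence $\Delta=\Omega(\ell/p)$.

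For the upper bound, suppose first that $k<4\sqrt n$. Then
$$\Delta\le\log\binom nk\le k(\ell+1)\le16(\ell+1)/p.$$
Otherwise put $r=\lceil6n/k\rceil$, so that $r\le k/2$. Divide the positions outside $\{1,\dots,r\}$ into $k-r$ intervals, as equal in length as possible. Their lengths lie between $n/(2k)$ and $3n/k$.

Take $\{1,\dots,r\}$ together with one point from each interval. All gaps of the resulting set are shorter than $r$, so it belongs to $\mathcal F(n,k)$. Thus $s(n,k)\ge(n/2k)^{k-r}$, and
$$\Delta\le k(\ell+1)-(k-r)(\ell-\log2)\le r\ell+2k=O(\ell/p).\qquad∎$$

**Proof of Theorem 3.** The second assertion follows from Proposition 11(b) and (c).

For the first, note that $k\ge32$, and put $r=\lfloor k/3\rfloor$. Let $A$ be the cyclic word
$$0^r\,1^r\,0^{g_1}1\,0^{g_2}1\cdots0^{g_{k-r}}1,$$
where the $g_j$ sum to $n-k-r$ and are as equal as possible. Then
$$1\le g_j\le\frac n{k-r}\le\frac{3k}{32}<r.$$
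The longest run and the longest gap of $A$ both have length $r$, so $A\notin\mathcal F(n,k)$. Since $n-2r\ge n/2$, we have $A\in\mathcal G_r$, so the rotations of $A$ meet one another.

Let $B\in\mathcal F(n,k)$. If $B$ has a run longer than $r$, that run meets $A$. Otherwise all gaps of $B$ are shorter than $r$, so $B$ meets the long run of $A$. Adding the rotations of $A$ to $\mathcal F(n,k)$ therefore gives a strictly larger symmetric intersecting family. ∎

## 7. Regular families

**Proof of Theorem 4.** The Erdős–Ko–Rado theorem gives $|\mathcal F|\le p\binom nk$. So, after decreasing $c$, we may assume that $p$ is below any chosen absolute constant. Write $|\mathcal F|=e^{-L_0}\binom nk$.

Let $J$ have the law of $\mathrm{Bin}(n,p)$ conditioned to be at least $k$. The median of $\mathrm{Bin}(n,p)$ is $k$ [10], so this conditioning at most doubles probabilities. Choose $A\in\mathcal F$ uniformly and independently of $J$, and then choose a uniform $J$-element superset of $A$. Let $\nu$ be the law of this superset. Its support is intersecting.

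A $j$-set contains at most $\binom jk$ members of $\mathcal F$. So for $|x|=j\ge k$,
$$\nu(x)\le\mathbb P(J=j)\frac{\binom jk}{|\mathcal F|\binom{n-k}{j-k}}=\frac{e^{L_0}\,\mathbb P(J=j)}{\binom nj}\le2e^{L_0}\mu_p(x).$$
By regularity, every point has $\nu$-probability $\mathbb EJ/n\le2p$.

Use the coupling of Section 3 with $L=L_0+\log2$ and $m=\ell/10$. Generate $(X,H)$ from $W$, and generate $(X',H')$ from $W^c$, conditionally independently given $W$. The sets $X$ and $X'$ always meet. By (4), each common point lies in $H\cup H'$. By symmetry,
$$1\le2\sum_i\mathbb P(i\in H,\ i\in X').$$

Put $f_i=a_i\mathbf 1_{a_i>\delta}$ and $g_i=a_i\mathbf 1_{a_i>e^2p}$, and let $\phi_i$ and $\psi_i$ be their means under $\nu$. By (3) and (4),
$$\sum_i\phi_i\le\frac{L}{0.7\ell-1}\le\frac{2L}\ell,\qquad\sum_i\psi_i\le L.$$
Also $\psi_i\le\mathbb Ea_i\le2p$.

Conditioning on $W$, $X_{<i}$ and $X'_{<i}$ gives
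$$\mathbb P(i\in H,\ i\in X')\le2\,\mathbb E[f_i(X)a_i(X')]\le2e^2p\,\phi_i+2\,\mathbb E[f_i(X)g_i(X')].$$
By conditional independence, the Cauchy–Schwarz inequality and Lemma 8,
$$\mathbb E[f_i(X)g_i(X')]\le(\phi_i\psi_i)^{1-1/m}\le(2p)^{1-2/m}\phi_i^{1-1/m}\psi_i^{1/m}.$$
Sum over $i$ and apply Hölder's inequality:
$$1\le\frac{8e^2pL}\ell+4(2p)^{1-2/m}\Big(\frac{2L}\ell\Big)^{1-1/m}L^{1/m}.$$
Here $p^{-2/m}=e^{20}$ and $\ell^{1/m}$ is bounded, so the right side is $O(pL/\ell)$. Hence $L=\Omega(\ell/p)$. For small $p$, the same holds for $L_0$. ∎

To see that Theorem 4 is tight, we recall the construction of [9]. Place a projective plane of order $q$ on $v=q^2+q+1$ of the points, and let $k/n=(q+1)/v$. The $k$-sets whose intersection with the plane is a line form a regular intersecting family. As $n\to\infty$, its density tends to $vp^{q+1}(1-p)^{q^2}$. As $q\to\infty$, this equals $p^{(1+o(1))/p}$.

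## 8. What remains open

We do not determine $s(n,k)$ exactly. When $k/n$ tends to a constant $p\in(0,1/2)$, the order of $\Delta(n,k)$ is $\log n$, but the leading constant is still unknown. Theorem 1 shows that the constant $\log p/\log(1-p)-1$ given by (2) is asymptotically correct as $p\to0$.

## References

1. R. Alweiss, S. Lovett, K. Wu and J. Zhang, *Improved bounds for the sunflower lemma*, Ann. of Math. 194 (2021).
2. A. Bonami, *Étude des coefficients de Fourier des fonctions de $L^p(G)$*, Ann. Inst. Fourier 20 (1970).
3. A. Bower, R. Insoft, S. Li, S. J. Miller and P. Tosteson, *The distribution of gaps between summands in generalized Zeckendorf decompositions*, arXiv preprint (2014); J. Combin. Theory Ser. A 135 (2015).
4. F. R. K. Chung, R. L. Graham, P. Frankl and J. B. Shearer, *Some intersection theorems for ordered sets and graphs*, J. Combin. Theory Ser. A 43 (1986).
5. D. Ellis, G. Kalai and B. Narayanan, *On symmetric intersecting families*, European J. Combin. 86 (2020), 103094. Statements are quoted from the current version of arXiv:1702.02607. See also the survey [7].
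6. P. Erdős, C. Ko and R. Rado, *Intersection theorems for systems of finite sets*, Quart. J. Math. Oxford 12 (1961).
7. D. Ellis, *Intersection problems in extremal combinatorics: theorems, techniques and questions old and new*, arXiv:2107.06371.
8. D. Gavinsky, S. Lovett, M. Saks and S. Srinivasan, *A tail bound for read-$k$ families of functions*, Random Structures Algorithms 47 (2015).
9. F. Ihringer and A. Kupavskii, *Regular intersecting families*, arXiv:1709.10462.
10. R. Kaas and J. M. Buhrman, *Mean, median and mode in binomial distributions*, Statist. Neerlandica 34 (1980).
11. N. Keller, N. Lifshitz and O. Marcus, *Sharp hypercontractivity for global functions*, arXiv:2307.01356.
12. A. Kupavskii and D. Zakharov, *Spread approximations for forbidden intersections problems*, arXiv:2203.13379.
13. K. Marton, *A simple proof of the blowing-up lemma*, IEEE Trans. Inform. Theory 32 (1986).
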